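# Non-density of minimal types and non-structure in $\lambda^+$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak K$ be an abstract elementary class with $LS(\mathfrak K)\le\lambda$ and amalgamation in $\lambda$, whose minimal types are not dense. We build $2^{\lambda^+}$ non-isomorphic models of cardinality $\lambda^+$, assuming no categoricity and nothing about $\lambda^{++}$. For $\lambda=\aleph_0$ we need only $2^{\aleph_0}<2^{\aleph_1}$. For uncountable $\lambda$ we use more set theory, which is available for every $\lambda$ if $V=L$. If $\mathfrak K$ admits intersections, then $2^\lambda=\lambda^+$ alone rules out categoricity in $\lambda^+$.

---

Shelah [Sh:603] proves that the minimal triples are dense when $2^\lambda<2^{\lambda^+}<2^{\lambda^{++}}$, $\mathfrak K$ is categorical in $\lambda$ and $\lambda^+$, and $1\le I(\lambda^{++},K)<2^{\lambda^{++}}$. A revised treatment is in [Sh:h, VI, VII]. In [Sh:603], non-density gives many models in $\lambda^+$ in two special situations: when there are enough unique amalgams, and in a pcf case that cannot occur under GCH. Otherwise categoricity is used to move up to $\lambda^{++}$.

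There are two related later results. Mazari-Armida, Vasey and Yang [MVY] get a minimal type from the mere existence of a model in $\lambda^{++}$. They keep both categoricity assumptions, and assume $\lambda^+<2^\lambda<2^{\lambda^+}$ and a bound on the number of certain types. Baldwin, Laskowski and Shelah [BLS] get $2^{\aleph_1}$ atomic models of a countable theory in ZFC from non-density of *pseudo-minimal* types, a different notion defined by exchange.

We show (Theorem 1.11) that amalgamation in $\lambda$ and non-density give $I(\lambda^+,K)=2^{\lambda^+}$ in each of the following cases.

- **(A)** $\lambda=\aleph_0$ and $2^{\aleph_0}<2^{\aleph_1}$.
- **(B)** $\lambda=\lambda^{<\lambda}$, $2^\lambda<\aleph_{\lambda^+}$, and the weak diamond holds on $\{\delta<\lambda^+:\operatorname{cf}(\delta)=\lambda\}$.
- **(C)** $\lambda$ is singular strong limit, $2^\lambda=\lambda^+$, and $\square_\lambda$ holds.

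For $\lambda=\aleph_0$ this contains Shelah's theorem. For uncountable $\lambda$ it exchanges his model theoretic hypotheses for set theoretic ones, and we do not know whether $2^\lambda<2^{\lambda^+}$ alone suffices. At the end (1.13) a different argument avoids squares and diamonds for classes with intersections.

Building a model of cardinality $\lambda^+$ from only $\lambda$ patterns goes back to the two-cardinal theorems of Chang and Jensen (see [CK], [Je]). The additional point here is that, once a level of the construction is complete, we choose the next piece of a type so that all future patterns omit it. This needs no locality of types and no definability of $\mathfrak K$.

**1.1 Context.**

- (a) $\mathfrak K$ is an abstract elementary class with $LS(\mathfrak K)\le\lambda$ and amalgamation in $\lambda$.
- (b) Models have cardinality $\lambda$ unless we say otherwise. We write $\le$ for $\le_{\mathfrak K}$, and embeddings are $\le_{\mathfrak K}$-embeddings.
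- (c) $\mathcal S(M)$ is the set of orbital (Galois) types over $M$. For an embedding $f:M\to N$, we say that $b\in N$ realizes $p\in\mathcal S(M)$ *via* $f$ if it realizes $f(p)$.
- (d) $\kappa=\operatorname{cf}(\lambda)$ and $S^{\lambda^+}_\kappa=\{\delta<\lambda^+:\operatorname{cf}(\delta)=\kappa\}$.

**1.2 Definition.** 1) A *triple* is $(M,N,a)$ with $M\le N$ and $a\in N\setminus M$. The types of triples are called *non-algebraic*.

2) A non-algebraic $p\in\mathcal S(M)$ is *minimal* if it has at most one non-algebraic extension to each $M'\ge M$.

3) $\mathcal S_*(M)$ is the set of non-algebraic types over $M$ with no minimal extension. So the minimal types, equivalently the minimal triples, are *not dense* iff some $\mathcal S_*(M)$ is non-empty.

4) $M'\ge M$ *spreads* $p\in\mathcal S(M)$ if $p$ has more than $\lambda$ non-algebraic extensions to $M'$.

A non-algebraic extension of a type in $\mathcal S_*$ is again in $\mathcal S_*$. We also use two standard facts.

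$(*)_1$ If $M\le M'$ then $\operatorname{tp}(a,M,N)$ extends to $M'$. For each such extension $q$ there are $N'\ge M'$ and an embedding $N\to N'$ over $M$ taking $a$ to a realization of $q$.

$(*)_2$ Suppose a chain of triples is joined by embeddings that map base into base and preserve the distinguished element. Then in the direct limit the distinguished element is still outside the base.

**1.3 Claim.** *Let $p\in\mathcal S_*(M)$.*

*1) If $2^{<\theta}\le\lambda<2^\theta$, then $p$ has at least $2^\theta$ non-algebraic extensions to some $M'\ge M$.*

*2) Some model spreads $p$, and so does every extension of such a model.*

*3) $p$ has a non-algebraic extension to every $M'\ge M$.*

*Proof.* (Compare [Sh:576, §2].) 1) Using non-minimality, $(*)_1$ and $(*)_2$, choose a tree of triples $(M_\eta,N_\eta,a_\eta)$ for $\eta\in{}^{\theta\ge}2$, joined by embeddings. The root represents $p$, and we take direct limits at limit levels. We require that $M_{\eta^\frown0}=M_{\eta^\frown1}$ and that $a_{\eta^\frown0},a_{\eta^\frown1}$ have different types over this model.

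Each level $i<\theta$ has at most $\lambda$ nodes. So amalgamation gives an increasing continuous chain $\langle M^i:i\le\theta\rangle$ with $M^0=M$, and embeddings $f_\eta:M_\eta\to M^{\ell g(\eta)}$ over $M$ which increase with $\eta$ and satisfy $f_{\eta^\frown0}=f_{\eta^\frown1}$. For $\eta\in{}^\theta2$ extend $f_\eta(\operatorname{tp}(a_\eta,M_\eta,N_\eta))$ to $M^\theta$. These types are distinct, and at most $\lambda$ of them are algebraic.

2) Apply part 1) to the least $\theta$ with $2^\theta>\lambda$. Over a larger model, distinct types have distinct extensions, of which at most $\lambda$ are algebraic.

3) Amalgamate $M'$ with a model that spreads $p$, use part 2), and restrict. $\square_{1.3}$

$$*\qquad*\qquad*$$

**1.4 Definition.** Let $S\subseteq S^{\lambda^+}_\kappa$. A *coherent system for $S$* is a sequence $\langle A^\beta_i:\beta<\lambda^+,\ i\in E_\beta\rangle$ such that:

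- (a) $E_\beta$ is an unbounded subset of $\kappa$. The sets $A^\beta_i$ increase with $i$, have cardinality $<\lambda$, and have union $\beta$. They contain $0$ if $\beta>0$.
- (b) If $\alpha\in A^\beta_i$ then $i\in E_\alpha$ and $A^\alpha_i=A^\beta_i\cap\alpha$.
- (c) If $\delta\in S$ and $j<i$ are in $E_\delta$, then $A^\delta_j\subseteq\gamma+1$ for some $\gamma\in A^\delta_i$.

Systems satisfying (a) and (b) are well known; compare the function $\rho$ of [To]. We repeat the construction in order to get (c). We write $\operatorname{acc}(C)$ for the set of limit points of $C$ below $\sup C$.

**1.5 Claim.** *There is a coherent system for $S$ in each of these cases:*

*1) $\lambda$ is regular and $S=S^{\lambda^+}_\lambda$.*

*2) $\lambda$ is singular, $\langle C_\beta\rangle$ is a $\square_\lambda$-sequence with all $|C_\beta|<\lambda$, and $S\subseteq S^{\lambda^+}_\kappa$ is disjoint from every $\operatorname{acc}(C_\beta)$.*

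*Proof.* First let $\lambda$ be regular and uncountable. For each $\beta$ fix a continuous sequence $\langle A^\beta_i:i<\lambda\rangle$ as in (a). We choose clubs $E_\beta$ by induction. For $\alpha<\beta$ the set $\{i\in E_\alpha:A^\alpha_i=A^\beta_i\cap\alpha\}$ contains a club, so by diagonal intersection (b) holds for club many $i$. If $\operatorname{cf}(\beta)=\lambda$ then each $A^\beta_j$ is bounded in $\beta$, so we can shrink the club to get (c).

Next we prove 2). Let $E_\beta=\kappa$, and let $\langle\lambda_i:i<\kappa\rangle$ be an increasing sequence of infinite cardinals with limit $\lambda$. Call a set $c$ an *$i$-chain* if $\alpha\in A^{\alpha'}_i$ for all $\alpha<\alpha'$ in $c$. By induction on $\beta>0$ we choose $i$-chains $c_i\subseteq\beta$, increasing with $i$ and with cofinal union, and put
$$A^\beta_i=\{0\}\cup\bigcup_{\alpha\in c_i}\bigl(A^\alpha_i\cup\{\alpha\}\bigr).$$
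Each term is an initial segment of this union, which gives (b). We maintain $|A^\beta_i|\le\lambda_i$ and:

$(*)$ if $\beta\notin S$ is a limit and $|C_\beta|\le\lambda_i$, then $\operatorname{acc}(C_\beta)\subseteq A^\beta_i$.

*Case 1: $\beta=\alpha+1$.* Let $c_i=\{\alpha\}$.

*Case 2: $\operatorname{acc}(C_\beta)$ is unbounded in $\beta$.* If $\lambda_i<|C_\beta|$ let $c_i=\emptyset$. Otherwise $\operatorname{acc}(C_\beta)$ is an $i$-chain, by $(*)$ for its members. If $\beta\notin S$ let $c_i=\operatorname{acc}(C_\beta)$. If $\beta\in S$ let $c_i=\{\beta_k:k\le i\}$, where $\langle\beta_k:k<\kappa\rangle$ is a fixed increasing cofinal sequence in $\operatorname{acc}(C_\beta)$.

*Case 3: otherwise.* Take an increasing sequence $\langle\beta_k:k<\omega\rangle$ cofinal in $\beta$, with $\beta_0=\max(\operatorname{acc}(C_\beta)\cup\{0\})$. Let $c_i$ be the longest initial segment of $\{\beta_k:k<\omega,\ k\le i\}$ that is an $i$-chain. Then $(*)$ follows from $\beta_0\in c_i$ and from $(*)$ for $\beta_0$.

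For $\beta\in S$ each $A^\beta_i$ has a last element (in Case 3, because then $\kappa=\omega$). So (c) holds.

Lastly, for $\lambda=\aleph_0$ use Case 1 at successors and Case 3, with $\beta_0=0$, at limits. All the sets are then finite. $\square_{1.5}$

**1.6 Main Claim.** *Assume that $2^{<\lambda}=\lambda$, that there is a coherent system for $S$, and that $\mathcal S_*(M^*)\neq\emptyset$. Then there are $N_\sigma\in K_\lambda$ for $\sigma\in{}^{\lambda^+>}2$, and $p_\sigma\in\mathcal S(N_\sigma)$ for $\ell g(\sigma)\in S$, such that:*

- *($\alpha$) $N_\sigma$ is increasing and continuous along branches, and for $x\in{}^{\lambda^+}2$ the union $N_x$ has cardinality $\lambda^+$;*
- *($\beta$) $p_\sigma$ is realized in $N_{\sigma^\frown1}$;*
- *($\gamma$) $p_\sigma$ is omitted by $N_\rho$ whenever $\sigma^\frown0\trianglelefteq\rho$.*

*Proof.* **Stage A: patterns.** Order $W=\{(\beta,i):\beta<\lambda^+,\ i\in E_\beta\}$ by
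$$(\alpha,j)\le(\beta,i)\iff j\le i\ \text{ and }\ \alpha\in A^\beta_i\cup\{\beta\}.$$
By 1.4(a),(b) this is a partial order, and $W_{<\beta}=\{(\alpha,j)\in W:\alpha<\beta\}$ is directed for $\beta>0$.

A *place* is a pair $w=(\sigma,i)$ with $\sigma\in{}^\beta2$ and $(\beta,i)\in W$. Its *level* is $i$. Its *pattern* consists of $i$ and the isomorphism type of $(A^\beta_i\cup\{\beta\},<)$, expanded by:

- predicates for $S$ and for $\sigma^{-1}\{1\}$;
- for each $j\le i$, the predicate "$j\in E_\alpha$" and the relation "$j\in E_\alpha$ and $\alpha'\in A^\alpha_j$".

These structures are rigid, and both their size and their vocabulary are $<\lambda$. So **there are at most $2^{<\lambda}=\lambda$ patterns**. If $(\alpha,j)\le(\beta,i)$, then the pattern of $(\sigma\restriction\alpha,j)$ is determined by the pattern of $w$, by $j$, and by the position of $\alpha$ in $A^\beta_i\cup\{\beta\}$.

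**Stage B: the demands.** For each place $w=(\sigma,i)$, with $\beta=\ell g(\sigma)$, we shall choose:

- models $M_w\le N^\ell_w$ for $\ell=0,1$, and an element $a_w\in N^1_w$;
- embeddings $f^\ell_{v,w}:N^\ell_v\to N^\ell_w$ for the places $v=(\sigma,j)$ with $j<i$;
- if $\beta\in S$, a type $p_w\in\mathcal S_*(N^0_w)$.

Each choice is made once for each pattern, so places with the same pattern receive identical objects. The demands are as follows.

- (i) If $\beta=0$ then $M_w=M^*$. Otherwise $M_w$ is a direct limit of the models $N^{\sigma(\alpha)}_{(\sigma\restriction\alpha,j)}$, for $(\alpha,j)\le(\beta,i)$ with $\alpha<\beta$. For a fixed $\alpha$, the maps of this system are the $f$'s. From a smaller $\alpha$ to a larger one, they are the limit maps into the relevant $M$, followed by inclusion. We call these maps, and the maps they induce on direct limits, *canonical*. For $\beta=0$ the canonical map $M_v\to M_w$ is the identity.
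- (ii) The $f^\ell_{v,w}$ commute with one another and extend the canonical maps $M_v\to M_w$. Hence the systems in (i) commute.
- (iii) $\operatorname{tp}(a_w,M_w,N^1_w)\in\mathcal S_*(M_w)$, and $f^1_{v,w}(a_v)=a_w$.
- (iv) If $\beta\notin S$ then $N^0_w=N^1_w$ and $f^0_{v,w}=f^1_{v,w}$.
- (v) If $\beta\in S$ then $p_w$ extends $\operatorname{tp}(a_w,M_w,N^1_w)$. If moreover $i$ is the successor of $j$ in $E_\beta$ and $v=(\sigma,j)$, then $f^0_{v,w}$ maps $N^0_v$ **into $M_w$**, and $a_w$ realizes $p_v$ via this map.
- (vi) Suppose $\beta\in S$, and $u=(\rho,i)$ is a place with $\sigma^\frown0\trianglelefteq\rho$ and $\beta\in A^{\ell g(\rho)}_i$. Then no element of $M_u$ realizes $p_w$ via the canonical map $N^0_w\to M_u$.

**Stage C: the construction.** We use induction on the level $i$. Within a level we carry out Steps 1–4 by induction on $\operatorname{otp}(A^\beta_i)$. The types $p_w$ of this level are chosen afterwards, in Step 5.

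*Step 1.* Choose $M_w$ by (i). In the successor situation of (v) we also need an embedding $f^0_{v,w}:N^0_v\to M_w$ extending the canonical map. It has been prepared in Step 4 for an earlier pattern of the same level, as explained there.

*Step 2.* We choose $N^1_w$, $a_w$ and the maps $f^1$.

If $i=\min E_\beta$, take any triple over $M_w$ with type in $\mathcal S_*(M_w)$. There is one by 1.3(3), since $M^*$ embeds into $M_w$.

In the successor situation of (v), extend $f^0_{v,w}(p_v)$ to a non-algebraic $q\in\mathcal S(M_w)$. Apply $(*)_1$ to $q$ and the triple $(M_v,N^1_v,a_v)$. The remaining maps $f^1$ are obtained by composition.

In all other cases, form the direct limit of the triples $(M_v,N^1_v,a_v)$, for $v=(\sigma,j)$ with $j<i$. Its type is in $\mathcal S_*$ by $(*)_2$, and its base embeds canonically into $M_w$. Apply 1.3(3) and $(*)_1$.

*Step 3.* We choose $N^0_w$ and the maps $f^0$. If $\beta\notin S$, follow (iv). If $\beta\in S$, let $N^0_w\ge M_w$ spread $\operatorname{tp}(a_w,M_w,N^1_w)$. For $v=(\sigma,j)$ with $j<i$, let $v'=(\sigma,j')$, where $j'$ is the successor of $j$ in $E_\beta$. Let $f^0_{v,w}$ be $f^0_{v,v'}:N^0_v\to M_{v'}$ followed by the canonical map into $M_w$. This satisfies (ii).

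*Step 4.* We enlarge $N^0_w$ and $N^1_w$ to prepare Step 1 for later patterns.

Consider any place $u=(\rho,i)$ such that $\delta=\ell g(\rho)\in S$ and $i$ is the successor of some $j$ in $E_\delta$. Let $\gamma\in A^\delta_i$ be least with $A^\delta_j\subseteq\gamma+1$; it exists by 1.4(c). We serve $u$ now if $(\rho\restriction\gamma,i)$ has the pattern of $w$.

Put $\ell=\rho(\gamma)$. As $A^\delta_j\subseteq A^\gamma_i\cup\{\gamma\}$, there is a canonical map $M_{(\rho,j)}\to N^\ell_w$. The model $N^0_{(\rho,j)}$ belongs to an earlier level. By amalgamation, enlarge $N^\ell_w$ so that this map extends to $N^0_{(\rho,j)}$, and fix such an extension.

This task depends only on the pattern of $u$. So there are at most $\lambda$ tasks, and we perform them all, keeping (iv). By 1.3(2), $N^0_w$ still spreads the type of $a_w$ when $\beta\in S$.

Since $\operatorname{otp}(A^\gamma_i)<\operatorname{otp}(A^\delta_i)$, the pattern of $u$ is treated later. The extension just fixed, followed by the canonical map into $M_u$, is the embedding its Step 1 needs.

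*Step 5.* All the models and maps of level $i$ are now fixed, and they used only types $p_v$ from earlier levels.

Let $w$ have level $i$, with $\beta\in S$. Consider the maps $N^0_w\to M_u$ occurring in (vi), for all places with the pattern of $w$. Each is determined by the pattern of $u$ and a position in it, so there are at most $\lambda$ of them. Hence at most $\lambda$ types over $N^0_w$ are realized via these maps. As $N^0_w$ spreads $\operatorname{tp}(a_w,M_w,N^1_w)$, this type has a non-algebraic extension $p_w$ to $N^0_w$ that is not among them. This gives (vi).

**Stage D: the limit.** Let $N_{\langle\rangle}=M^*$. For $\ell g(\sigma)=\beta>0$ let $N_\sigma$ be the direct limit of the models $N^{\sigma(\alpha)}_{(\sigma\restriction\alpha,j)}$ over $W_{<\beta}$. Then
$$N_\sigma=\varinjlim_{i\in E_\beta}M_{(\sigma,i)},\qquad N_{\sigma^\frown\ell}=\varinjlim_{i\in E_\beta}N^\ell_{(\sigma,i)}.$$
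After renaming, these models increase continuously along branches. By $(*)_2$, the elements $a_{(\sigma,i)}$ give an element $a_\sigma\in N_{\sigma^\frown1}\setminus N_\sigma$. So by (iv) every branch grows at every $\beta\notin S$, and ($\alpha$) holds.

For $\delta=\ell g(\sigma)\in S$ let $p_\sigma=\operatorname{tp}(a_\sigma,N_\sigma,N_{\sigma^\frown1})$. Then ($\beta$) holds.

For ($\gamma$), suppose that $\sigma^\frown0\trianglelefteq\rho\in{}^{\lambda^+>}2$ and that $b\in N_\rho$ realizes $p_\sigma$. Choose a place $u=(\rho,i)$ such that $\delta\in A^{\ell g(\rho)}_i$ and $b$ is the image of some $b'\in M_u$. Then $w=(\sigma,i)$ is a place, by 1.4(b).

By (v) at the next member of $E_\delta$, the canonical map $g:N^0_w\to N_{\sigma^\frown0}$ has range inside $N_\sigma$, and $p_\sigma$ extends $g(p_w)$. So $b$ realizes $p_w$ via $g$. But as a map into $N_\rho$, $g$ factors through the canonical map $N^0_w\to M_u$. So $b'$ contradicts (vi). $\square_{1.6}$

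$$*\qquad*\qquad*$$

We now count the models $N_x$. The difficulty in reaching the full value $2^{\lambda^+}$ is that the set of types over $N_{x\restriction\delta}$ realized in $N_x$ may depend on all of $x$.

**1.7 Definition.** Let $H={}^\lambda2$ and $S\subseteq\lambda^+$. The principle $\Phi^\chi(S)$ says the following. For every family $\mathcal F$ of at most $\chi$ functions ${}^{\lambda^+>}H\to2$ there is $g\in{}^{\lambda^+}2$ such that
$$\{\delta\in S:F(f\restriction\delta)=g(\delta)\}$$
is stationary for all $F\in\mathcal F$ and $f\in{}^{\lambda^+}H$. The *weak diamond on $S$* is $\Phi(S)=\Phi^1(S)$.

**1.8 Fact.** *1) $\Phi(S)$ implies $2^\lambda<2^{\lambda^+}$ and $\Phi^{2^\lambda}(S)$.*

*2) If $2\le\chi=\chi^\lambda$, the sets on which $\Phi^\chi$ fails form a $\lambda^+$-complete ideal containing the non-stationary sets. So by Ulam's theorem, a set on which $\Phi^\chi$ holds contains $\lambda^+$ disjoint such sets.*

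*3) If $2\le\chi=\chi^\lambda<2^{\lambda^+}$ then $\Phi^\chi(\lambda^+)$ holds.*

*4) In case (C), $\diamondsuit(S^{\lambda^+}_\kappa)$ holds, and hence so does $\Phi(S^{\lambda^+}_\kappa)$.*

*Proof.* 1) If $2^\lambda=2^{\lambda^+}$ then $f(0)$ could code $g$. For the second assertion, let $f(0)$ also code a member of $\mathcal F$.

2) Let $\mathcal F_j$ witness failure on $S_j$ for $j<\lambda$, with the $S_j$ disjoint. Identify $H$ with ${}^\lambda H$, so that $f$ is a sequence $\langle f_j:j<\lambda\rangle$. For each $\langle F_j\rangle\in\prod_j\mathcal F_j$ put $F(f\restriction\delta)=F_j(f_j\restriction\delta)$ when $\delta\in S_j$. These functions witness failure on $\bigcup_jS_j$.

3) This is Shelah's strengthening of the Devlin–Shelah theorem [DvSh:65]. It follows from $\mu_{\rm wd}(\lambda^+,2^\lambda)^{\aleph_0}=2^{\lambda^+}$; see [Sh:f, AP, 1.16 and 1.19].

4) See [Sh:186, §3]. $\square_{1.8}$

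**1.9 Fact.** *There is a family $\mathcal T$ of subtrees of ${}^{\lambda^+>}2$, each of cardinality $\lambda^+$, such that:*

- *(a) every $x\in{}^{\lambda^+}2$ is a branch of some $T\in\mathcal T$;*
- *(b) $|\mathcal T|^\lambda\le2^\lambda+\operatorname{cf}([2^\lambda]^{\le\lambda^+},\subseteq)$;*
- *(c) if $2^\lambda<\aleph_{\lambda^+}$ then $|\mathcal T|\le2^\lambda$.*

*Proof.* Let $\nu=2^\lambda$ and $\chi^*=\nu+\operatorname{cov}(\nu,\lambda^{++},\lambda^{++},\aleph_1)$. The covering number is the least size of a family $\mathcal P\subseteq[\nu]^{\le\lambda^+}$ such that each member of $[\nu]^{\le\lambda^+}$ is covered by countably many members of $\mathcal P$.

Identify $\nu$ with ${}^{\lambda^+>}2$. For each $x$, some member of $\mathcal P$ contains cofinally many initial segments of $x$. Taking downward closures gives $\mathcal T$ satisfying (a), with $|\mathcal T|\le\chi^*$, as in [Sh:603].

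If $\chi^*=\nu$ we are done. Otherwise the cov versus pp theorem [Sh:g, II, 5.4] says that $\chi^*$ is the supremum of $\operatorname{pp}_{\Gamma(\lambda^{++},\aleph_1)}(\mu)$ over those $\mu\in[\lambda^{++},\nu]$ with $\aleph_1\le\operatorname{cf}(\mu)\le\lambda^+$. We need only this consequence:

$(*)$ If $\nu\le\chi<\chi^*$, there are regular cardinals $\lambda_k\in(\lambda^{++},\nu]$ for $k<\lambda^+$, possibly with repetitions, and a proper ideal $J$ on $\lambda^+$, such that any $\chi$ members of $\prod_k\lambda_k$ have a $<_J$-upper bound.

If $\nu<\aleph_{\lambda^+}$ then the $\lambda_k$ take at most $\lambda$ values. The functions for which $f(k)$ depends only on $\lambda_k$ then form a cofinal set of size $\le\nu^\lambda=\nu$, contradicting $(*)$. This proves (c).

For (b), call a sequence $\langle X_\alpha:\alpha<\chi\rangle$ in $[\nu]^{\le\lambda^+}$ *sparse* if each $Y\in[\nu]^{\le\lambda^+}$ includes $X_\alpha$ for at most $\lambda^+$ indices $\alpha$. Any $\lambda$ of the $X_\alpha$ lie in one member of a cofinal family. So a sparse sequence of length $\chi$ gives
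$$\chi^\lambda\le(\lambda^+)^\lambda\cdot\operatorname{cf}([\nu]^{\le\lambda^+},\subseteq).$$
It suffices to find one for each $\chi\in[\nu,\chi^*)$. Indeed, if $\operatorname{cf}(\chi^*)>\lambda$ then $(\chi^*)^\lambda=\chi^*+\sup_{\chi<\chi^*}\chi^\lambda$, and $\chi^*$ itself is at most the bound in (b). If $\operatorname{cf}(\chi^*)\le\lambda$, we concatenate $\operatorname{cf}(\chi^*)$ sparse sequences to get one of length $\chi^*$.

We use a standard argument (compare [Sh:g, II]). Fix $\chi$ and apply $(*)$. For each $\delta\le\chi$ of cofinality $\lambda^{++}$ fix a cofinal $c_\delta\subseteq\delta$ of order type $\lambda^{++}$. Choose $f_\alpha\in\prod_k\lambda_k$ for $\alpha<\chi$, so that $f_\alpha$ is $<_J$-above all earlier ones and above $\sup\{f_\gamma:\gamma\in c_\delta\cap\alpha\}$ for every $\delta$. We claim that the sequence of ranges is sparse.

If not, some $Y\in[\nu]^{\le\lambda^+}$ includes the range of $f_\alpha$ for all $\alpha$ in a set $Z$ of order type $\lambda^{++}$. Let $\delta=\sup Z$. Choose increasing sequences $\alpha_\xi\in Z$ and $\gamma_\xi\in c_\delta$, for $\xi<\lambda^{++}$, with $\gamma_\zeta<\alpha_\xi<\gamma_\xi$ whenever $\zeta<\xi$, and $\alpha_0<\gamma_0$. For each $\xi$ there is $k$ with
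$$\sup_{\zeta<\xi}f_{\gamma_\zeta}(k)<f_{\alpha_\xi}(k)<f_{\gamma_\xi}(k).$$
One $k$ serves $\lambda^{++}$ values of $\xi$. The corresponding $f_{\alpha_\xi}(k)$ are distinct members of $Y$, a contradiction. $\square_{1.9}$

**1.10 Claim.** *Assume the hypotheses of 1.6 and one of the following:*

- *(a) $S$ contains a club and $2^\lambda<2^{\lambda^+}$;*
- *(b) $\Phi(S)$ holds and $2^\lambda<\aleph_{\lambda^+}$.*

*Then $I(\lambda^+,K)=2^{\lambda^+}$.*

*Proof.* Suppose not, so that $\chi_0=I(\lambda^+,K)+2^\lambda<2^{\lambda^+}$. Take $N_\sigma$ and $p_\sigma$ from 1.6. We may assume that the universe of each $N_\sigma$ is an ordinal.

**Stage A.** Fix $M\in K_\lambda$. The set of types over $M$ realized in an extension $N\in K_{\lambda^+}$ is determined by the isomorphism type of $N$ and one embedding of $M$. So:

$\otimes_1$ For each $M$ there are at most $\chi_0$ such sets of types.

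By 1.3(1) with $\theta=\lambda$, some $M$ has $2^\lambda$ types. By amalgamation, any $\lambda^+$ of them are realized in one member of $K_{\lambda^+}$. As in [Sh:603], it follows that $\operatorname{cf}([2^\lambda]^{\le\lambda^+},\subseteq)\le\chi_0$.

Take $\mathcal T$ from 1.9 and put $\chi=(|\mathcal T|+2^\lambda)^\lambda$. Then $\chi\le\chi_0$. Also $\Phi^\chi(S)$ holds: in case (a) by 1.8(3), and in case (b) by 1.9(c) and 1.8(1).

**Stage B.** The following dichotomy is modelled on [Sh:576, §1].

$\otimes_2$ Every $\sigma\in{}^{\lambda^+>}2$ has an extension $\sigma^*\in{}^{\lambda^+>}2$ with this property. If $\sigma^*\trianglelefteq\rho_0,\rho_1\in{}^{\lambda^+>}2$, then each type over $N_\sigma$ realized in $N_{\rho_1}$ is realized in $N_\rho$ for some $\rho\trianglerighteq\rho_0$ of length $<\lambda^+$.

Otherwise, above every extension of $\sigma$ there are $\rho_0,\rho_1$ and a type over $N_\sigma$ which is realized in $N_{\rho_1}$ and omitted everywhere above $\rho_0$. Such $\rho_0,\rho_1$ are incomparable. Iterate this splitting $\lambda^+$ times, taking unions at limits. We get $2^{\lambda^+}$ branches whose models realize different sets of types over $N_\sigma$, contradicting $\otimes_1$.

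**Stage C.** Fix $T\in\mathcal T$. List it as $\langle t_\xi:\xi<\lambda^+\rangle$, with each node listed after its proper initial segments. This is possible because each node has at most $\lambda$ initial segments.

We define $e=e_T:T\to{}^{\lambda^+>}2$ along this list. Let $e(\langle\rangle)=\langle\rangle$, and take unions at nodes of limit length. If $t_\xi=t^\frown\ell$, choose $e(t_\xi)\trianglerighteq(e(t)^\frown\ell)^*$ such that:

$(*)$ if $\zeta<\xi$ and $r^\frown0$ is an initial segment of both $t_\zeta$ and $t_\xi$, then every type over $N_{e(r)}$ realized in $N_{e(t_\zeta)}$ is realized in $N_{e(t_\xi)}$.

There are at most $\lambda$ types to consider, and we realize them one after another. Each step is possible by $\otimes_2$, because both $e(t_\zeta)$ and the node reached so far extend $(e(r)^\frown0)^*$.

For $r\in T$ let $R_T(r)$ be the set of types over $N_{e(r)}$ realized in some $N_{e(t)}$ with $r^\frown0\trianglelefteq t\in T$. For a $\lambda^+$-branch $y$ of $T$ put $e(y)=\bigcup_\alpha e(y\restriction\alpha)$. Such a branch contains nodes $t_\xi$ of successor length with $\xi$ arbitrarily large. So $(*)$ gives:

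$\otimes_3$ If $y(\delta)=0$, the set of types over $N_{e(y\restriction\delta)}$ realized in $N_{e(y)}$ is exactly $R_T(y\restriction\delta)$.

**Stage D.** Suppose $s,r\in T$ have length $\delta\in S$ and $\ell g(e(s))=\delta$. Suppose also that $N_{e(s)}$ and $N_{e(r)}$ have universe $\delta$, and that $h$ is an isomorphism from the first onto the second. Put
$$F_T(s,r,h)=1\iff h(p_{e(s)})\notin R_T(r).$$
Put $F_T=0$ on all other arguments. We code $(s,r,h)$ coordinatewise as a member of ${}^\delta H$.

By 1.8(2) there are disjoint sets $S_\zeta\subseteq S$ and functions $g_\zeta$, for $\zeta<\lambda^+$, such that $g_\zeta$ is as in 1.7 for $S_\zeta$ and $\{F_T:T\in\mathcal T\}$. For $X\subseteq\lambda^+$ let $x_X\in{}^{\lambda^+}2$ agree with $g_\zeta$ on $S_\zeta$ for $\zeta\in X$, and be $0$ elsewhere. Choose $T_X\in\mathcal T$ having $x_X$ as a branch.

As $|\mathcal T|\cdot I(\lambda^+,K)<2^{\lambda^+}$, there are $X\ne Y$ with $T_X=T_Y=T$ and an isomorphism $h:N_{e(x)}\to N_{e(y)}$, where $x=x_X$, $y=x_Y$ and $e=e_T$. Without loss of generality there is $\zeta\in X\setminus Y$.

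For all $\delta\in S$ in some club, $(x\restriction\delta,y\restriction\delta,h\restriction\delta)$ is an argument of the kind described above. Choose such a $\delta\in S_\zeta$ with
$$F_T(x\restriction\delta,y\restriction\delta,h\restriction\delta)=g_\zeta(\delta)=x(\delta).$$
Note that $y(\delta)=0$. Put $p=p_{e(x\restriction\delta)}$. By 1.6($\beta$),($\gamma$) and $\otimes_3$,
$$x(\delta)=1\iff N_{e(x)}\text{ realizes }p\iff N_{e(y)}\text{ realizes }h(p)\iff h(p)\in R_T(y\restriction\delta).$$
The last condition says that the value of $F_T$ is $0$, that is, $x(\delta)=0$. This is a contradiction. $\square_{1.10}$

**1.11 Theorem.** *Assume that*

- *(a) $\mathfrak K$ is an abstract elementary class with $LS(\mathfrak K)\le\lambda$ and amalgamation in $\lambda$;*
- *(b) the minimal types in $K_\lambda$ are not dense;*
- *(c) one of (A), (B), (C) holds.*

*Then $I(\lambda^+,K)=2^{\lambda^+}$.*

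*Proof.* In cases (A) and (B) take $S=S^{\lambda^+}_\lambda$, and apply 1.5(1) and 1.10. In case (A) this set is a club.

In case (C) we have $2^{<\lambda}=\lambda$. As $\lambda$ is singular, there is a $\square_\lambda$-sequence with all order types $<\lambda$. By 1.8(1),(2),(4) there is $\zeta<\lambda$ such that $\Phi(S)$ holds for
$$S=\{\delta\in S^{\lambda^+}_\kappa:\operatorname{otp}(C_\delta)=\zeta\}.$$
From each $C_\beta$ of order type $>\zeta$ delete its first $\zeta+1$ members. The result is a $\square_\lambda$-sequence with no accumulation point in $S$. Apply 1.5(2) and 1.10. $\square_{1.11}$

**1.12 Remark.** 1) Assume (A), (B) or (C), that $\mathfrak K$ is categorical in $\lambda\ge LS(\mathfrak K)$, and that $1\le I(\lambda^+,K)<2^{\lambda^+}$. Then amalgamation in $\lambda$ follows from [Sh:88, 3.5], so the minimal triples are dense.

2) If $V=L$ then every infinite $\lambda$ satisfies (B) or (C), by [Je]. If $0^\#$ does not exist then every singular strong limit $\lambda$ satisfies (C), by the covering lemma.

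3) If we drop $2^\lambda<\aleph_{\lambda^+}$ from (B), we still get $I(\lambda^+,K)>2^\lambda$. Otherwise $\chi=\chi_0=2^\lambda$ in the proof of 1.10, and that proof goes through.

4) Non-density cannot be weakened to instability. The well orders of type $\le\lambda^+$, under end extension, have amalgamation in $\lambda$ and $\lambda^+$ types over each model in $K_\lambda$. They have only one model of cardinality $\lambda^+$.

$$*\qquad*\qquad*$$

Recall that $\mathfrak K$ *admits intersections* if, for every $N$ in $\mathfrak K$ and $X\subseteq N$, the intersection of all $\le$-submodels of $N$ containing $X$ is a $\le$-submodel of $N$. This closure is preserved by embeddings and has finite character [Va, §2].

The next claim gives less than 1.11, but needs no square, no diamond and no condition on $2^{<\lambda}$. Its last stage adapts the tree construction of Shelah's two-cardinal theorem [Sh:37]; see also [BL].

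**1.13 Claim.** *Assume that $2^\lambda=\lambda^+$, that $\mathfrak K$ admits intersections, and that the minimal types are not dense. Then $\mathfrak K$ is not categorical in $\lambda^+$.*

*Proof.* Fix $p_0\in\mathcal S_*(M_0)$. Call $\mathbb M\in K_{\lambda^+}$ *saturated* if, for every $N\le\mathbb M$ in $K_\lambda$, each extension of $N$ in $K_\lambda$ embeds into $\mathbb M$ over $N$. By amalgamation, 1.3(3) and $2^\lambda=\lambda^+$, there is a saturated $\mathbb M_0\ge M_0$.

Assume categoricity in $\lambda^+$. Then all members of $K_{\lambda^+}$ are saturated. By back and forth, any isomorphism between $K_\lambda$-submodels of two of them extends to an isomorphism of the whole models.

**Stage A.** There are $M$ and $p\in\mathcal S_*(M)$ such that:

$\otimes_1$ If $M\le\mathbb M\le\mathbb N$ with $\mathbb M,\mathbb N\in K_{\lambda^+}$, and $M\le N\le\mathbb N$ with $N\in K_\lambda$, then every non-algebraic extension of $p$ to $N$ is realized in $\mathbb N$ by an element of $\mathbb M$.

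Otherwise we choose increasing $M_n\le\mathbb M_n$ and $p_n\in\mathcal S_*(M_n)$ for $n<\omega$. Given these for $n$, take a counterexample $\mathbb M,\mathbb N,N,q$ to $\otimes_1$ for $p_n$. As $\mathbb M\cong\mathbb M_n$ over $M_n$, we may assume that $\mathbb M=\mathbb M_n$. Put $(\mathbb M_{n+1},M_{n+1},p_{n+1})=(\mathbb N,N,q)$.

By $(*)_1$ and a direct limit, the $p_n$ have a common extension over $\bigcup_nM_n$. No element of $\mathbb M_n$ realizes $p_{n+1}$, so $\bigcup_n\mathbb M_n$ omits this extension. This contradicts saturation.

The property $\otimes_1$ passes to non-algebraic extensions of $p$. So by 1.3 we may assume that $|\mathcal S(M)|>\lambda$.

**Stage B.** Fix $\mathfrak C\in K_{\lambda^+}$ with $M\le\mathfrak C$, and let $P$ be the set of realizations of $p$ in $\mathfrak C$. Write $\operatorname{cl}(X)$ for the closure of $M\cup X$. We prove exchange:

$\otimes_2$ If $X\subseteq\mathfrak C$, $|X|\le\lambda$, $x,y\in P$, $x\notin\operatorname{cl}(X)$ and $y\notin\operatorname{cl}(X\cup\{x\})$, then $x\notin\operatorname{cl}(X\cup\{y\})$.

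Let $N=\operatorname{cl}(X\cup\{x\})$. The triple $(\operatorname{cl}(X),N,x)$ has its type in $\mathcal S_*$. Extend it $\lambda^+$ times with strictly increasing bases, using 1.3(3), $(*)_1$ and $(*)_2$. We get $\mathbb M\le\mathbb N$ in $K_{\lambda^+}$ with $\operatorname{cl}(X)\le\mathbb M$, $N\le\mathbb N$ and $x\notin\mathbb M$.

By $\otimes_1$, some $y'\in\mathbb M$ realizes $\operatorname{tp}(y,N,\mathfrak C)$. Take an isomorphism $\mathbb N\to\mathfrak C$ over $N$ sending $y'$ to $y$. The image of $\mathbb M$ contains $M\cup X\cup\{y\}$ and does not contain $x$. This proves $\otimes_2$.

Call a set $L$ of realizations of $p$ *independent* if $x\notin\operatorname{cl}(L\setminus\{x\})$ for all $x\in L$. Then:

$\otimes_3$ If $L\subseteq P$ is independent, $|L|\le\lambda$ and $x\in L$, there is an automorphism $g$ of $\mathfrak C$ over $\operatorname{cl}(L\setminus\{x\})$ such that $g(x)\notin L$ and $L\cup\{g(x)\}$ is independent.

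Indeed, by 1.3(3) and saturation we can arrange $g(x)\notin\operatorname{cl}(L)$, and then $\otimes_2$ applies.

**Stage C.** Let $\theta$ be least with $2^\theta>\lambda$, so $2^\theta=\lambda^+$. By induction on $i\le\theta$ we build a model $N^i\ge M$ which is the closure of an independent set of distinct elements $x_\eta$, for $\eta\in{}^i2$. For finite $u\subseteq{}^i2$ write $N_u=\operatorname{cl}\{x_\eta:\eta\in u\}$.

Whenever $j<i$ and restriction to $j$ is one-to-one on $u$, we also build an isomorphism $f^j_u:N_{u\restriction j}\to N_u$ over $M$ taking $x_{\eta\restriction j}$ to $x_\eta$. We require, whenever the maps are defined, that
$$f^j_u\subseteq f^j_v\ \ (u\subseteq v),\qquad f^k_u=f^j_u\circ f^k_{u\restriction j}\ \ (k<j).$$

For $i=0$ take any realization of $p$.

At a limit $i$, take the direct limit of the models $N_{u\restriction j}$ over the directed set of such pairs $(u,j)$. Independence follows from finite character.

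To pass from $i<\theta$ to $i+1$, note that $N^i\in K_\lambda$, so we may assume $N^i\le\mathfrak C$. Well order ${}^i2$. For each $\eta$ in turn, apply $\otimes_3$ to $x_\eta$ and the current independent set to get $g_\eta$, and add $g_\eta(x_\eta)$ to that set. Put $x_{\eta^\frown0}=x_\eta$ and $x_{\eta^\frown1}=g_\eta(x_\eta)$.

Suppose restriction to $i$ is one-to-one on $u\subseteq{}^{i+1}2$. Let $\eta_1,\dots,\eta_n$ list, in the chosen order, those $\eta$ with $\eta^\frown1\in u$. Put
$$f^i_u=(g_{\eta_n}\circ\dots\circ g_{\eta_1})\restriction N_{u\restriction i}.$$
Each $g_\eta$ fixes pointwise the closure of all the other original elements together with all the copies made earlier. Hence $f^i_u$ acts correctly on the generators, and $f^i_u\subseteq f^i_v$ for $u\subseteq v$. The maps $f^j_u$ for $j<i$ are obtained by composition.

Now $N^\theta$ has cardinality $\lambda^+$. Each of its elements lies in some $N_u$, which is isomorphic over $M$ to a $\le$-submodel of some $N^j$ with $j<\theta\le\lambda$. So $N^\theta$ realizes at most $\lambda$ types over $M$. It is therefore not saturated, a contradiction. $\square_{1.13}$
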